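\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\eps}{\varepsilon}

\title{On unavoidable multipartite subgraphs in large hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon, Fox and Sudakov proved that every coloring of the triples of an $N$-element set has an almost monochromatic subset of size $c\sqrt{\log N}$, and asked what happens in higher uniformity. There the known bound is $(\log N)^{\delta}$, where $\delta$ tends to zero with the permitted error. We remove this dependence for quadruples: for every number of colors and every positive error, there is an almost monochromatic set of size $c(\log N)^{1/6}$. By a parallel argument, every $3$-uniform hypergraph with a positive density of copies of a fixed hypergraph $F$ contains a blow-up of $F$ with parts of size $c(\log N)^{1/4}$. Here too the exponent is absolute.
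\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Erd\H{o}s and Hajnal \cite{EH}, Conlon, Fox and Sudakov \cite{CFS} showed that every $q$-coloring of the triples of an $N$-element set has a subset of size $c(q,\alpha)\sqrt{\log N}$ in which all but an $\alpha$-fraction of the triples have the same color. Thus the order of growth is the same for all small $\alpha>0$. The interest of this comes from a problem of Erd\H{o}s \cite{E90}, who asked, for $k$-element subsets in general, whether the order of growth changes continuously or in jumps as $\alpha$ decreases to $0$.

For $k\geq 4$ much less is known. One can always find such a set of size $(\log N)^{\delta}$ \cite{CFS2}, but the exponent $\delta$ tends to $0$ with $\alpha$. Conlon, Fox and Sudakov raised the problem of removing this dependence, and suggested that the true exponent may be $1/(k-1)$ \cite{CFS}. We prove that for $k=4$ the exponent can be taken to be $1/6$, whatever the values of $\alpha$ and $q$.

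A similar difficulty arises for blow-ups. Nikiforov \cite{N} proved that a graph with a positive density of copies of a fixed clique contains a blow-up of that clique with parts of size $c\log N$. R\"odl and Schacht \cite{RS} studied the corresponding problem for hypergraphs. For a $3$-uniform hypergraph $F$ on $m$ vertices, a theorem of Erd\H{o}s \cite{E64} gives parts of size $c(\log N)^{1/(m-1)}$. We obtain $c(\log N)^{1/4}$ for every $F$. To our knowledge, no absolute exponent was known in either problem.

Our strategy has a parallel in work of Malliaris and Terry on prime graphs \cite{MT}, which builds on \cite{MS}. They arrange a graph into a tree of types and measure how much the types split before extracting any configuration. This lets them replace an expensive use of Ramsey's theorem by a polynomial estimate. We follow a branch in a tree of types whose nodes are blocks of vertices, and make a measurement before choosing each block. Their measure, the tree rank, need not be small for an arbitrary coloring; ours is density or entropy. Once we have moved to a position where this quantity is extremal, the next block can be chosen at a polynomial cost.

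The analytic estimate in Section \ref{sec:ext} rests on the Kelley--Meka method \cite{KM}, in the form developed for graphs by Kelley, Lovett and Meka \cite{KLM} and by Filmus, Hatami, Hosseini and Kelman \cite{FHHK}. We prove the version we need. The only results used without proof are Ramsey's theorem, basic properties of entropy, and Pinsker's inequality.

We do not reach the exponents $1/3$ and $1/2$ suggested by random constructions, and the coloring problem remains open for $k\geq 5$.

\tableofcontents

\section{Definitions and notation}

All sets are finite and logarithms are to base $2$. We write $\E_x$ for the average over a uniformly random $x$ in the set under discussion. The \emph{density} of $A$ in $B$ is $|A\cap B|/|B|$. A \emph{box} is a product of nonempty sets, and $\pi_i$ is the projection onto the $i$th factor. A tuple with entries in disjoint sets is identified with the set of its entries.

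We will use the following configurations.
\begin{enumerate}[$\bullet$]
\item If $F$ is a $k$-uniform hypergraph, its \emph{blow-up} $F[s]$ is obtained by replacing each vertex with a set of $s$ vertices, and each edge with all $s^k$ transversals of the corresponding sets. A \emph{labeled copy} of $F$ is an injective map taking edges to edges.
\item $K^{(k)}_m$ is the complete $k$-uniform hypergraph on $m$ vertices.
\item Let $Y=Y_1\times\dots\times Y_r$. A \emph{star system} in $X\times Y$ is a set of the form
\[
\cK=\{(x,y): y\in\cC\text{ and }(x,y_i)\in A_i\text{ for all }i\leq r\},
\]
where $\cC\subseteq Y$ and $A_i\subseteq X\times Y_i$. It is \emph{pure} if $\cC=Y$.
\end{enumerate}

We write $H$ for entropy and $I$ for mutual information. The \emph{total correlation} of random variables $z_1,\dots,z_k$ given $L$ is
\[
\TC(z_1,\dots,z_k\mid L)=\sum_i H(z_i\mid L)-H(z_1,\dots,z_k\mid L)\geq 0.
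\]

\section{Statements, and outline of the argument from \cite{CFS}}

This section states our results and explains the point at which the earlier arguments lose a power of $\log N$.

\begin{theorem}\label{thm:almost}
For every $q\geq 2$ and $\alpha>0$ there is $c>0$ with the following property. For $N\geq 4$, every $q$-coloring of the $4$-element subsets of an $N$-element set has a subset $S$ with $|S|\geq c(\log N)^{1/6}$ in which at least $(1-\alpha)\binom{|S|}{4}$ of the $4$-element subsets have the same color.
\end{theorem}

As in \cite{CFS}, this follows from a bound on multipartite Ramsey numbers.

\begin{theorem}\label{thm:ramsey}
For all $q\geq 2$ and $m\geq 4$ there is $C$ such that, if $s\geq1$ and $N\geq 2^{Cs^6}$, then every $q$-coloring of the $4$-element subsets of an $N$-element set contains a monochromatic $K^{(4)}_m[s]$.
\end{theorem}

Our result on blow-ups is the following.

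\begin{theorem}\label{thm:blowup}
For every $3$-uniform hypergraph $F$ on $m\geq3$ vertices and every $\gamma>0$ there is $C$ such that, if $s\geq 1$ and $N\geq 2^{Cs^4}$, then every $3$-uniform hypergraph on $N$ vertices with at least $\gamma N^m$ labeled copies of $F$ contains $F[s]$.
\end{theorem}

The classical approach to both theorems enlarges the $m$ vertices of the pattern one at a time, using convexity. Each step turns a density $2^{-d}$ into $2^{-sd}$, so the power of $s$ in the final bound grows with $m$.

In outline, the proof for colorings of triples in \cite{CFS} avoids this as follows. It maintains small blocks $V_1,\dots,V_b$ and a large reservoir. Pairs from the reservoir are sorted according to the colors they form with the vertices of the blocks. After each block is shrunk by a constant factor, one finds a graph on the reservoir which is monochromatic with each block. A complete bipartite subgraph of this graph supplies the next block and the next reservoir, and the graph is then discarded.

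For quadruples the corresponding graph must be monochromatic with each product $V_i\times V_j$. Finding such a graph afresh would reduce the blocks to logarithmic size, so it has to be kept from one step to the next. Its density is about $2^{-s^2}$, and it must continue to contain many cliques when we pass to the common neighborhood of each new block. The next section shows how to arrange this while turning $2^{-d}$ into $2^{-8d}$.

\section{Extension lemma}\label{sec:ext}

The aim of this section is Theorem \ref{thm:ext}. Fix integers $r,d\geq 1$ and put
\[
\lambda=128r^2,\qquad \eta=\frac1{4\lambda},\qquad p=2d,\qquad e_0=2\lambda p=\frac d\eta,\qquad \eps=\frac{\eta^2}{4d^2}.
\]

\begin{definition}
A subset $\cK$ of a box $B$ is \emph{spread} in $B$ if $|\cK\cap B'|\leq(|B'|/|B|)^{1-\eps}|\cK|$ for every box $B'\subseteq B$.
\end{definition}

For the next two lemmas, let $\cK$ be spread in $X\times Y$, where $Y=Y_1\times\dots\times Y_r$, and suppose it has density $\gamma\geq 2^{-d}$. Let $a_i:X\times Y_i\to[0,2^d]$ be the average of $1_{\cK}/\gamma$ over the remaining coordinates. For $f:X\to[0,1]$ and $g:Y_i\to[0,1]$ we have
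\begin{equation}\label{eq:spread}
\E_{x,z}\,a_i(x,z)f(x)g(z)\leq(\E f\cdot\E g)^{1-\eps}.
\end{equation}
For indicator functions this is the definition. The general case follows by averaging over the level sets of $f$ and $g$ and using concavity.

Let $n=|Y_i|$ and $z\in Y_i$. Taking $f=1$ and $g=1_{Y_i\setminus\{z\}}$ in \eqref{eq:spread} gives
\[
1-\frac{\E_x a_i(x,z)}{n}\leq\Big(1-\frac1n\Big)^{1-\eps}\leq 1-\frac{1-\eps}{n},
\]
so $\E_xa_i(x,z)\geq 1-\eps$. Define
\[
w_i(x,z)=\frac{a_i(x,z)}{\E_{x'}a_i(x',z)},\qquad K(y)=\E_x\prod_{i=1}^r w_i(x,y_i)\quad(y\in Y).
\]
Then $0\leq w_i\leq 2^{d+1}$, and $\E_xw_i(x,z)=1$ for every $z$.

\begin{lemma}\label{lem:upper}
Take finitely many independent variables, each uniform on one of $X,Y_1,\dots,Y_r$. A product of $e\leq e_0$ factors of the form $w_i(x,z)$, on distinct pairs of these variables, has expectation at most $(1+\eta)^e$.
\end{lemma}

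\begin{proof}
Let $P$ be the corresponding product with $a_i$ in place of $w_i$. We show by induction on $e$ that $\E P\leq 2^{\eps de_0e}$. Write $P=a_i(x,z)P'$ and fix all variables except $x$ and $z$. No factor of $P'$ involves both $x$ and $z$, and $P'\leq 2^{de_0}$. Hence $P'=2^{de_0}f(x)g(z)$ for some functions $f,g$ with values in $[0,1]$. By \eqref{eq:spread},
\[
\E_{x,z}P\leq 2^{\eps de_0}(\E_{x,z}P')^{1-\eps}.
\]
Averaging over the other variables and using concavity gives $\E P\leq 2^{\eps de_0}(\E P')^{1-\eps}$, which completes the induction. Finally $w_i\leq a_i/(1-\eps)$, and
\[
\frac{2^{\eps de_0}}{1-\eps}=\frac{2^{\eta/4}}{1-\eps}\leq(1+\eta/4)^2\leq 1+\eta.\qedhere
\]
\end{proof}

The next lemma turns these upper bounds into a two-sided estimate. Its proof is the positivity argument of \cite{KM,KLM}; see also \cite{FHHK}.

\begin{lemma}\label{lem:codegree}
We have $\E_y(K(y)-1)^p\leq 4^{-p}$. In particular, $K(y)<1/2$ for at most a $2^{-2d}$-fraction of $y\in Y$, and $\E_yK(y)^t\leq 2^t$ for $1\leq t\leq p$.
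\end{lemma}

\begin{proof}
Fix $i$ and let $u=w_i-1$. For $z,z'\in Y_i$ put
\[
Z(z,z')=\E_x u(x,z)u(x,z')=\E_xw_i(x,z)w_i(x,z')-1.
\]
Every moment of $Z$ is nonnegative, because
\begin{equation}\label{eq:moment}
\E_{z,z'}Z^j=\E_{x_1,\dots,x_j}\Big(\E_z\prod_{l\leq j}u(x_l,z)\Big)^2.
\end{equation}
The quantity $\E(1+Z)^{\lambda p}$ is the expectation of a product of $2\lambda p=e_0$ factors as in Lemma \ref{lem:upper}. Expanding the power, we obtain
\[
\lambda^p\,\E Z^p\leq\binom{\lambda p}{p}\E Z^p\leq\E(1+Z)^{\lambda p}\leq(1+\eta)^{2\lambda p}\leq 2^p.
\]
So $\E Z^p\leq(2/\lambda)^p=(8r)^{-2p}$.

Now let $\Delta_i(y)=\E_x u(x,y_i)\prod_{j<i}w_j(x,y_j)$. The coordinates of $y$ are independent, so
\[
\E_y\Delta_i^p=\E_{x_1,\dots,x_p}\Big[\Big(\E_{y_i}\prod_{l\leq p}u(x_l,y_i)\Big)\cdot\prod_{j<i}\Big(\E_{y_j}\prod_{l\leq p}w_j(x_l,y_j)\Big)\Big].
\]
By \eqref{eq:moment}, the first factor has mean square $\E Z^p$. By Lemma \ref{lem:upper}, the product over $j<i$ has mean square at most $(1+\eta)^{2pr}\leq 4^p$. The Cauchy--Schwarz inequality therefore gives $\E_y\Delta_i^p\leq(4r)^{-p}$.

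Since $K-1=\sum_i\Delta_i$ and $p$ is even, the triangle inequality gives $\|K-1\|_p\leq 1/4$. The remaining claims follow from Markov's inequality and from $\|K\|_t\leq\|K\|_p\leq 2$.
\end{proof}

We now choose the new block, by a weighted form of dependent random choice (see \cite{FS}).

\begin{theorem}\label{thm:ext}
For every $r\geq 1$ there is $C_r$ such that the following holds. Let $t,T,d$ be positive integers with $t\leq d$ and $T^t\leq 2^d$. Let $Y=Y_1\times\dots\times Y_r$ and $|X|\geq 2^{C_rd^3}$. Suppose that a star system $\cK$ of density at least $2^{-d}$ in $X\times Y$ is partitioned into at most $T$ classes. Then there are $V\subseteq X$ with $|V|=t$ and $D\subseteq Y$ such that
\begin{enumerate}[(i)]
\item $V\times D$ is contained in a single class,
\item $|D|\geq 2^{-C_rd^3}|Y|$, and
\item $|D|\geq 2^{-8d}\prod_i|\pi_i(D)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
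Choose a box $B=X'\times Y'\subseteq X\times Y$, with $Y'=\prod_iY_i'$, which maximizes
\[
\frac{|\cK\cap B|}{|B|}\Big(\frac{|B|}{|X\times Y|}\Big)^{\eps}.
\]
Then $\cK\cap B$ is spread in $B$. The maximum is at least $2^{-d}$ and both factors are at most $1$. Hence $\cK$ has density at least $2^{-d}$ in $B$, and
\[
|X'|\geq 2^{-d/\eps}|X|,\qquad |Y'|\geq 2^{-d/\eps}|Y|.
\]
Note that $d/\eps=4d^3/\eta^2$. Define $w_i$ and $K$ from $\cK\cap B$ as above. From now on all averages are taken inside $B$, and $\mu$ denotes density in $Y'$.

Let $\cC$ and $A_1,\dots,A_r$ be the sets defining $\cK$. We have $\mu(\cC)\geq 2^{-d}$, so by Lemma \ref{lem:codegree} the set of $y\in\cC\cap Y'$ with $K(y)\geq 1/2$ has density at least $2^{-d-1}$. For each class $\cK_\tau$ put
\[
K_\tau(y)=\E_x1_{\cK_\tau}(x,y)\prod_iw_i(x,y_i).
\]
Each $w_i$ vanishes outside $A_i$. Since $\cK$ is a star system, it follows that $\sum_\tau K_\tau(y)=K(y)$ whenever $y\in\cC$. So we may fix a class $\tau$ with
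\[
\E_yK_\tau(y)^t\geq 2^{-d-1}\,T^{-1}(2T)^{-t}\geq 2^{-5d}.
\]

Let $W=2^{(d+1)t}$. Choose $x_1,\dots,x_t\in X'$ and $\theta_1,\dots,\theta_r\in[0,W]$ uniformly and independently, and set
\[
Y_i^*=\Big\{z\in Y_i':\prod_{l\leq t}w_i(x_l,z)>\theta_i\Big\},\qquad Y^*=\prod_iY_i^*,
\]
\[
D=\{y\in Y^*:(x_l,y)\in\cK_\tau\text{ for all }l\leq t\}.
\]
Given the $x_l$, a point $y$ lies in $Y^*$ with probability $W^{-r}\prod_l\prod_iw_i(x_l,y_i)$. Writing $\beta=2^{-5d}W^{-r}$, we conclude that
\[
\E\mu(D)=W^{-r}\E_yK_\tau^t\geq\beta,\qquad \E\mu(Y^*)=W^{-r}\E_yK^t\leq 2^{6d}\beta.
\]
Let $J$ be the indicator of the event that two of the $x_l$ coincide. Since $\beta\geq 2^{-5d-2rd^2}$, we have $\E J\leq t^2/|X'|\leq\beta/4$ if $C_r$ is large enough. Therefore
\[
\E\big[\mu(D)-2^{-6d-2}\mu(Y^*)-\beta/4-J\big]\geq\beta/4>0.
\]
Fix an outcome for which the expression in brackets is positive. Then $J=0$, so $V=\{x_1,\dots,x_t\}$ has size $t$, and (i) holds by the definition of $D$. We have $\mu(D)\geq\beta/4$, which gives (ii) for large $C_r$. Finally $|D|\geq 2^{-6d-2}|Y^*|$ and $\pi_i(D)\subseteq Y_i^*$, which gives (iii).
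\end{proof}

\section{Proof for quadruples using Theorem \ref{thm:ext}}

Fix a $q$-coloring $\chi$ of the $4$-element subsets of an $N$-element set, an integer $M\geq4$, and disjoint vertex sets $U_1,\dots,U_{M+1}$ of size $\lfloor N/(M+1)\rfloor$. The following is a version, with blocks in place of vertices, of a branch in a type tree \cite{MT}, or of an end-homogeneous sequence in the sense of Erd\H{o}s and Rado \cite{ER}.

\begin{definition}\label{def:branch}
Let $0\leq b\leq M$. A \emph{branch of length $b$} consists of nonempty \emph{blocks} $V_i\subseteq U_i$ for $i\leq b$, nonempty \emph{reservoirs} $Y_k\subseteq U_k$ for $k>b$, and graphs $G_{kl}\subseteq Y_k\times Y_l$ for $b<k<l$. We require that, for all $i<j<k<l$, the coloring $\chi$ is constant on
\begin{enumerate}[(a)]
\item $V_i\times V_j\times G_{kl}$, if $j\leq b<k$;
\item $V_i\times V_j\times V_k\times Y_l$, if $k\leq b<l$;
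\item $V_i\times V_j\times V_k\times V_l$, if $l\leq b$.
\end{enumerate}
A \emph{realization} of the branch is a tuple $(y_k)_{k>b}\in\prod_{k>b}Y_k$ with $(y_k,y_l)\in G_{kl}$ for all $b<k<l$. The \emph{density} of the branch is the density of its realizations in $\prod_{k>b}Y_k$.
\end{definition}

Let $C_*=\max_{r\leq M}C_r$.

\begin{proposition}\label{prop:step}
Let $b<M$, and let $t,d$ be positive integers with $d\geq M^3t^2\log q$. Suppose there is a branch of length $b$ and density at least $2^{-d}$, whose blocks have size at most $t$ and whose reservoirs have size at least $2^{C_*d^3}$. Then there is a branch of length $b+1$ and density at least $2^{-8d}$, with blocks $V_i'$ and reservoirs $Y_k'$, such that
\begin{enumerate}[(i)]
\item $V_i'\subseteq V_i$ and $|V_i'|\geq q^{-M^2}|V_i|$ for $i\leq b$,
\item $|V_{b+1}'|=t$, and
\item $|Y_k'|\geq 2^{-C_*d^3}|Y_k|$ for $k>b+1$.
\end{enumerate}
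\end{proposition}

\begin{proof}
Put $X=Y_{b+1}$ and $Y=\prod_{k>b+1}Y_k$. The realizations of the branch form a star system in $X\times Y$. Define the \emph{type} of a realization $(x,y)$ to be the function
\[
(v,k,l)\longmapsto\chi(v,x,y_k,y_l),\qquad v\in V_1\cup\dots\cup V_b,\quad b+1<k<l.
\]
There are at most $T=q^{M^3t}$ types, and $T^t\leq 2^d$. Theorem \ref{thm:ext} gives sets $V$ and $D$ such that all elements of $V\times D$ are realizations of one type $\tau$.

Set $V_{b+1}'=V$. Let $Y_k'$ and $G_{kl}'$ be the projections of $D$ onto $Y_k$ and $Y_k\times Y_l$ respectively. For $i\leq b$, the pigeonhole principle gives $V_i'\subseteq V_i$, of size at least $q^{-M^2}|V_i|$, on which the function $\tau(v,\cdot,\cdot)$ does not depend on $v$.

We check Definition \ref{def:branch}. If $j=b+1$, then $\chi$ is constant on $V_i'\times V_j'\times G_{kl}'$ by the choice of $V_i'$. The conditions with $j\leq b$ are inherited from the old branch, because
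\[
V\subseteq Y_{b+1},\qquad Y_l'\subseteq Y_l,\qquad V\times Y_l'\subseteq G_{b+1,l},\qquad G_{kl}'\subseteq G_{kl}.
\]
Every element of $D$ realizes the new branch, so its density is at least $2^{-8d}$ by Theorem \ref{thm:ext}(iii). The bound on the reservoirs follows from Theorem \ref{thm:ext}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
By Ramsey's theorem, choose $M$ such that every $q$-coloring of the $4$-element subsets of $\{1,\dots,M\}$ has a monochromatic set of size $m$. Put
\[
t=q^{M^3}s,\qquad d_b=8^bM^3t^2\lceil\log q\rceil,\qquad \Lambda=C_*d_M^3.
\]
Then $\Lambda$ is at most $s^6$ times a constant depending on $q$ and $m$. So for $C$ large enough we have $|U_k|\geq 2^{(M+1)\Lambda}$ for all $k$.

Start from the branch of length $0$ with $Y_k=U_k$ and $G_{kl}=U_k\times U_l$. Apply Proposition \ref{prop:step} with $d=d_b$ for $b=0,\dots,M-1$. This is possible because the branch of length $b$ has density at least $2^{-d_b}$ and reservoirs of size at least $2^{(M+1-b)\Lambda}$. Each block starts with size $t$ and is shrunk at most $M$ times, so the final blocks $V_1,\dots,V_M$ have size at least $s$.

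By Definition \ref{def:branch}(c), each product $V_i\times V_j\times V_k\times V_l$ is monochromatic. This defines a $q$-coloring of the $4$-element subsets of $\{1,\dots,M\}$. A monochromatic set of $m$ indices gives a monochromatic $K_m^{(4)}[s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Choose $m\geq\max\{4,6/\alpha\}$, and let $C$ be given by Theorem \ref{thm:ramsey}. By decreasing $c$ we may assume that $N$ is large. Put $s=\lfloor(C^{-1}\log N)^{1/6}\rfloor$, and let $S$ be the vertex set of a monochromatic $K_m^{(4)}[s]$. A random $4$-element subset of $S$ has two vertices in the same part with probability at most $6(s-1)/(ms-1)\leq 6/m\leq\alpha$.
\end{proof}

\begin{remark}
The factor $8$ in the recursion for $d_b$ does not depend on $s$, so the number of steps affects only the constant $C$. For colorings of $5$-element subsets, a branch would have to store $3$-uniform hypergraphs on its reservoirs. Its realizations would then no longer form a star system, and we do not know a substitute for Lemma \ref{lem:codegree} in that setting.
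\end{remark}

\section{A density version for triples}

In this section we prove Theorem \ref{thm:blowup}. No graphs need to be stored now. On the other hand we cannot choose the colors, so copies of $F$ must keep a constant density throughout. We measure dependence by entropy, and condition on auxiliary information until the dependence cannot be reduced cheaply. This kind of conditioning is familiar from the information-theoretic proof of the regularity lemma \cite{T}.

We will use the following observation. Suppose that $z$ takes values in a set $Z$, that $\log|Z|-H(z\mid\Omega)\leq B$, and that $Z_\Omega\subseteq Z$ is a set of size at most $2^{-R}|Z|$ determined by $\Omega$. Conditioning on whether $z\in Z_\Omega$ gives $H(z\mid\Omega)\leq 1+\log|Z|-R\Pr(z\in Z_\Omega)$, so
\begin{equation}\label{eq:small}
\Pr(z\in Z_\Omega)\leq(B+1)/R.
\end{equation}

\begin{proposition}\label{prop:dense}
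For all $r\geq 1$ and $0<\rho\leq1$ there is $C$ such that the following holds. Let $1\leq t\leq d$ be integers, let $Y=Y_1\times\dots\times Y_r$, and let $|X|\geq 2^{Cd^4}$. Suppose $\cS$ is a pure star system of density at least $2^{-d}$ in $X\times Y$, and $\varphi:\cS\to[0,1]$ has mean at least $\rho$. Then there is a box $V\times Y_1'\times\dots\times Y_r'\subseteq\cS$ on which $\varphi$ has mean at least $\rho/2$, with $\rho t/2\leq|V|\leq t$ and $|Y_i'|\geq 2^{-Cd^4}|Y_i|$ for all $i$.
\end{proposition}

\begin{proof}
Let $(x,y)$ be uniform on $\cS$, and put $\xi=\rho^2/(192r^2d^3)$.

\emph{Step 1: choosing the auxiliary information.} Call a finitely valued random variable $L$ \emph{admissible} if $y_1,\dots,y_r$ are independent given $(x,L)$, and put
\[
\Phi(L)=\TC(x,y_1,\dots,y_r\mid L)+\xi\, I(x,y;L).
\]
A constant is admissible because $\cS$ is pure, and it has $\Phi\leq\log(|X\times Y|/|\cS|)\leq d$. Choose an admissible $L$ such that $\Phi(L)\leq d$ and $\Phi(L)$ is within $\xi$ of the infimum over all admissible variables. In particular $I(x,y;L)\leq d/\xi$.

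Write $H_L$, $I_L$ and $\TC_L$ for quantities conditioned on $L$. Put $J_i=I_L(x;y_i)$ and $J=\sum_iJ_i$. Admissibility gives
\begin{equation}\label{eq:J}
J=\TC_L(x,y_1,\dots,y_r)\leq d,\qquad I_L(x;y)=J-\TC_L(y_1,\dots,y_r)\leq J.
\end{equation}
We claim that for every finitely valued random variable $W$ and every $i$,
\begin{equation}\label{eq:min}
I_L(x;y_i\mid W)\geq J_i-\xi\big(I_L(x,y_i;W)+1\big).
\end{equation}
This inequality involves only the joint law of $(x,y_i,L,W)$. We may therefore resample $W$ so that, given $(x,y_i,L)$, it is independent of the other coordinates of $y$. Then $(L,W)$ is admissible. Writing $u=I_L(x,y_i;W)=I_L(x,y;W)$, we get
\begin{align*}
-\xi\leq\Phi(L,W)-\Phi(L)&=u-I_L(x;W)-\sum_jI_L(y_j;W)+\xi u\\
&\leq u-I_L(x;W)-I_L(y_i;W)+\xi u\\
&=I_L(x;y_i\mid W)-J_i+\xi u,
\end{align*}
which proves \eqref{eq:min}.

\emph{Step 2: sampling the block.} Let $\bar x=(x_1,\dots,x_t)$ be such that $x,x_1,\dots,x_t$ are independent and identically distributed given $(y,L)$. Then
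\[
I_L(x,y;\bar x)=I_L(y;\bar x)\leq t\,I_L(x;y)\leq td.
\]
Admissibility gives $I_L(x,y_i;y_{<i})=I_L(x;y_{<i})\leq d$. So $I_L(x,y_i;\bar x,y_{<i})+1\leq(t+1)d+1\leq 3d^2$. By the chain rule and \eqref{eq:min},
\[
J\geq I_L(x;y)=I_L(x;\bar x,y)=I_L(x;\bar x)+\sum_iI_L(x;y_i\mid\bar x,y_{<i})\geq I_L(x;\bar x)+J-3r\xi d^2.
\]
Hence $I_L(x;\bar x)\leq 3r\xi d^2$. Since the copies of $x$ are exchangeable,
\[
\Delta:=tH_L(x)-H_L(\bar x)=\sum_{j\leq t}I_L(x_j;x_{<j})\leq t\,I_L(x;\bar x)\leq 3r\xi d^3.
\]
Now $I_L(y;\bar x)=t\,I_L(x;y)-\Delta$, and subadditivity of entropy gives $I_L(y_i;\bar x)\geq tJ_i-\Delta$. Put $\Omega=(L,\bar x)$. Using \eqref{eq:J}, we obtain
\begin{align*}
\TC(y_1,\dots,y_r\mid\Omega)&=\TC_L(y_1,\dots,y_r)+I_L(y;\bar x)-\sum_iI_L(y_i;\bar x)\\
&\leq(1-t)\,\TC_L(y_1,\dots,y_r)+(r-1)\Delta\leq\rho^2/64.
\end{align*}

\emph{Step 3: passing to a box.} Let $p_i$ be the conditional law of $y_i$ given $\Omega$. Given $\Omega$, sample $y'$ from $p_1\times\dots\times p_r$. Each pair $(x_j,y_i')$ has the same law as $(x,y_i)$, and $\cS$ is pure, so $(x_j,y')\in\cS$ almost surely. The relative entropy of the law of $(\Omega,y)$ with respect to that of $(\Omega,y')$ is $\TC(y_1,\dots,y_r\mid\Omega)$. By Pinsker's inequality these laws are within $\rho/8$ in total variation. Thus
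\[
\E\varphi(x_j,y')\geq 7\rho/8\qquad\text{for every }j.
\]
Choose $\theta_i$ uniformly from $[0,p_i(y_i'))$, independently for each $i$, and let $Y_i'=\{z:p_i(z)>\theta_i\}$. Given $(\Omega,\theta)$, the tuple $y'$ is uniform on $Y'=\prod_iY_i'$.

Put $B=d/\xi+3d^2$ and $R=8r(B+1)/\rho$. Choose $C$, depending only on $r$ and $\rho$, so that $Cd^4\geq R+\log t$. The density of $\cS$ gives $H(x)\geq\log|X|-d$ and $H(y_i)\geq\log|Y_i|-d$. Hence
\begin{align*}
\log|Y_i|-H(y_i'\mid\Omega)&\leq d+I(y;L)+I_L(y;\bar x)\leq B,\\
\log|X|-H(x_j\mid x_{<j})&\leq d+I(x;L)+I_L(x;y)\leq B.
\end{align*}
If $|Y_i'|\leq 2^{-R}|Y_i|$, then $y_i'$ lies in the largest set of the form $\{z:p_i(z)>\theta\}$ having at most this size, and that set is determined by $\Omega$. So by \eqref{eq:small}, the probability that this happens for some $i$ is at most $\rho/8$. Since $t\leq 2^{-R}|X|$, inequality \eqref{eq:small} also shows that each $x_j$ repeats an earlier term with probability at most $\rho/8$.

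Let $V=\{x_1,\dots,x_t\}$. Discarding these events and averaging over $j$, we find a value of $(\Omega,\theta)$ for which $V\times Y'\subseteq\cS$, every $Y_i'$ has size greater than $2^{-R}|Y_i|$, and
\[
\frac1t\sum_{v\in V}\E_{z\in Y'}\,\varphi(v,z)\geq\frac{5\rho}{8}.
\]
As $|V|\leq t$ and $\varphi\leq 1$, this gives both the bound on $|V|$ and the bound on the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $F$ have vertex set $\{1,\dots,m\}$, and put $\gamma_b=4^{-b}m^{-m}\gamma$. By considering a random partition of the vertices, we find disjoint sets $U_1,\dots,U_m$ such that $\prod_iU_i$ contains at least $\gamma_0N^m$ labeled copies of $F$. In particular $|U_i|\geq\gamma_0N$ for each $i$. For $i<j<k$, call a triple in $U_i\times U_j\times U_k$ \emph{good} if it is an edge of the host hypergraph or if $\{i,j,k\}$ is not an edge of $F$. A tuple in $\prod_iU_i$ is a copy of $F$ exactly when all its triples are good.

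Let $t=\lceil s\gamma_m^{-m}\rceil$. For $b=0,\dots,m-1$ we construct blocks $V_i\subseteq U_i$ $(i\leq b)$ of size at most $t$, and reservoirs $Y_k\subseteq U_k$ $(k>b)$, such that
\begin{enumerate}[(a)]
\item every triple taken from three of these sets, at least two of them blocks, is good;
\item the copies of $F$ have density at least $\gamma_b$ in $\prod_{i\leq b}V_i\times\prod_{k>b}Y_k$.
\end{enumerate}
For $b=0$ take $Y_k=U_k$.

Suppose $b\leq m-2$, and put $X=Y_{b+1}$ and $Y=\prod_{k>b+1}Y_k$. For $(x,y)\in X\times Y$, let $\varphi(x,y)$ be the proportion of $v\in\prod_{i\leq b}V_i$ for which $(v,x,y)$ is a copy of $F$. Define the \emph{type} of $(x,y)$ to be the sequence of sets
\[
\sigma_k=\{u\in V_1\cup\dots\cup V_b:(u,x,y_k)\text{ is good}\},\qquad k>b+1.
\]
There are at most $2^{m^2t}$ types. The tuples of any one type form a pure star system, since $\sigma_k$ depends only on $(x,y_k)$. Put $d=m^2t+\lceil\log(2/\gamma_b)\rceil$. The types of density less than $2^{-d}$ have total density at most $\gamma_b/2$. So by (b) there is a type $(\sigma_k)$ of density at least $2^{-d}$ on which $\varphi$ has mean at least $\gamma_b/2$.

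Apply Proposition \ref{prop:dense} to this type with $\rho=\gamma_b/2$. Take $V$ as the block $V_{b+1}$, and take the sets $Y_k'$ as the new reservoirs. For $i\leq b$, replace $V_i$ by $V_i'=V_i\cap\bigcap_k\sigma_k$. Then (a) holds for $b+1$. The function $\varphi$ has mean at least $\gamma_{b+1}$ on $V\times\prod_kY_k'$, and every copy of $F$ that it counts there has its $i$th vertex in $V_i'$ for each $i\leq b$. This proves (b) for $b+1$, and also shows that $|V_i'|\geq\gamma_{b+1}|V_i|$. The new block has size at least $\gamma_{b+1}t$.

In each step $d=O(s)$, and the reservoirs shrink by a factor of at most $2^{O(s^4)}$, where the implied constants depend only on $m$ and $\gamma$. So if $C$ is large enough, the hypothesis on $|X|$ in Proposition \ref{prop:dense} holds at every step, and the last reservoir has size at least $s$. When $b=m-1$, every block has size at least $\gamma_m^mt\geq s$. Only one reservoir remains, so by (a) all transversal triples of $V_1,\dots,V_{m-1},Y_m$ are good. These sets therefore contain $F[s]$.
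\end{proof}

\begin{thebibliography}{99}

\bibitem{CFS2} D. Conlon, J. Fox and B. Sudakov, \emph{Hypergraph Ramsey numbers}, J. Amer. Math. Soc. \textbf{23} (2010), 247--266.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, \emph{Large almost monochromatic subsets in hypergraphs}, Israel J. Math. \textbf{181} (2011), 423--432.

\bibitem{E64} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{E90} P. Erd\H{o}s, \emph{Problems and results on graphs and hypergraphs: similarities and differences}, in Mathematics of Ramsey Theory, Springer, 1990, 12--28.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) \textbf{2} (1952), 417--439.

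\bibitem{FHHK} Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, \emph{Sparse graph counting and Kelley--Meka bounds for binary systems}, Proceedings of FOCS 2024.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{KLM} Z. Kelley, S. Lovett and R. Meka, \emph{Explicit separations between randomized and deterministic number-on-forehead communication}, Proceedings of STOC 2024.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proceedings of FOCS 2023.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Regularity lemmas for stable graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1551--1585.

\bibitem{MT} M. Malliaris and C. Terry, \emph{On unavoidable induced subgraphs in large prime graphs}, J. Graph Theory \textbf{88} (2018), 255--270.

\bibitem{N} V. Nikiforov, \emph{Graphs with many $r$-cliques have large complete $r$-partite subgraphs}, Bull. London Math. Soc. \textbf{40} (2008), 23--25.

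\bibitem{RS} V. R\"odl and M. Schacht, \emph{Complete partite subgraphs in dense hypergraphs}, Random Structures Algorithms \textbf{41} (2012), 557--573.

\bibitem{T} T. Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib. Discrete Math. \textbf{1} (2006), 8--28.

\end{thebibliography}

\end{document}
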